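# Nonzero level sets of the Gaussian free field are not divide and color processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sign of the discrete Gaussian free field can be generated by choosing a random partition of the vertices and coloring its blocks independently. Forsström and Steif proved that the same holds at all sufficiently high levels for a constant-variance free field on a finite set, and left open whether it can fail at any level. We prove that on $\mathbb Z^d$, $d\ge3$, and on every transient amenable transitive graph, it fails at *every* nonzero level. It also fails at every nonzero level for every stationary Gaussian field whose correlations tend to zero but are not summable. Conversely, we construct infinite-volume representations at nonzero levels for weakly coupled fields with regular summable correlations. For fields of this regular type, summability is the exact criterion.

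## 1. Introduction

A $\{0,1\}$-valued process $(Y_x)_{x\in V}$ on a countable set is a *divide and color (DC) process* if it can be generated as follows. Choose a random partition $\pi$ of $V$. Then, independently for different blocks, color each block $1$ with probability $p$ and $0$ with probability $q=1-p$. The law of $\pi$ is arbitrary: it need not be invariant, and blocks need not be finite or connected. This class was introduced by Steif and Tykesson [ST]. Its basic example is the Fortuin–Kasteleyn representation of the Ising model.

Call a Gaussian field $X$ *standard* if it is centered with unit variances. Write
$$a_{xy}=\mathbb E X_xX_y,\qquad X^h_x=\mathbf 1\{X_x>h\}.$$
Free fields are always normalized to be standard.

### Previous results

- For every discrete Gaussian free field, $X^0$ is DC. This is due to Lupu [L]; see also Lupu–Werner [LW] and [FS, §2].
- Forsström and Steif [FS] proved that for a constant-variance free field on a **finite** set, $X^h$ is DC for all large $|h|$. The threshold depends on the field.
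- They also analyzed three-dimensional vectors at small and large levels, and gave examples of Gaussian thresholds that are not DC. None of these examples is a free field. They write: “We do not know if there is any DGFF $X$ with constant variance for which $X^h$ is not a color process for some $h$.”
- For $p\neq1/2$, every law on $\{0,1\}^n$ with Bernoulli($p$) marginals has a representation by a *signed* measure on partitions [FS2]. So there is no linear obstruction. Positivity obstructions for the Ising model with a field on complete graphs were found in [F].

To my knowledge the quoted question has remained open, and no nonzero level had been decided for the free field on $\mathbb Z^d$.

### New results

**Theorem 1 (free fields).**

(a) Let $X$ be the Gaussian free field on a connected, locally finite, vertex-transitive graph that is amenable and transient, for example $\mathbb Z^d$ with $d\ge3$. Then $X^h$ is DC if and only if $h=0$. Moreover, for every $H$ there is a finite set $V$ such that $(X^h_x)_{x\in V}$ is not DC for any $0<|h|\le H$.

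(b) For $d\ge2$ and every $H$ there is $m_0>0$ such that, for the free field on $\mathbb Z^d$ with mass $m\in(0,m_0)$, $X^h$ is not DC for any $0<|h|\le H$.

The restriction of a free field to a finite set is the free field of a finite network, so (a) answers the question of [FS]. It also shows that the threshold in their large-level theorem must diverge as the set grows. Section 4.4 gives an explicit finite counterexample.

The obstruction does not depend on the Markov property.

**Theorem 2 (long memory).** Let $X$ be a stationary standard Gaussian field on $\mathbb Z^d$, $d\geq1$, whose covariance $c(x)=a_{0x}$ tends to $0$ at infinity. If $X^h$ is DC for some $h\ne0$, then $c\ge0$ and $\sum_xc(x)<\infty$.

In the other direction we have an existence theorem that is uniform in the number of variables.

**Theorem 3 (existence).** For every $H$ there is $\varepsilon_0>0$ with the following property. Let $X$ be a standard Gaussian field on a countable set. Suppose there are symmetric weights $b_{xy}\ge a_{xy}>0$, $x\ne y$, with
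$$a_{xy}a_{yz}\le a_{xz}\max(b_{xy},b_{yz})\quad(x,y,z\text{ distinct}),\qquad \sup_x\sum_{y\ne x}b_{xy}\le\varepsilon_0. \tag{1}$$
Then $X^h$ is DC for all $|h|\le H$, with blocks of size at most three.

**Corollary 4 (summability is the exact criterion).** Let $W$ be a stationary standard Gaussian field on $\mathbb Z^d$ with covariance $c(x)\asymp g(|x|)$. Assume that $g>0$ decreases to $0$ and $\inf_r g(2r)/g(r)>0$. Let $Z$ be an independent i.i.d. standard Gaussian field. For each $h\ne0$ the following are equivalent:

1. $\sum_xc(x)<\infty$.
2. $(\sqrt t\,W+\sqrt{1-t}\,Z)^h$ is DC for all sufficiently small $t>0$.
3. $(\sqrt t\,W+\sqrt{1-t}\,Z)^h$ is DC for some $t\in(0,1]$.

Theorems 1 and 2 follow from one dimension-free inequality.

**Theorem 5 (the obstruction).** For all $H,\delta>0$ there is $\varepsilon>0$ with the following property. Let $X$ be a standard Gaussian vector on a set $V$ of size $n$, and put $\lambda=\max_x\sum_y|a_{xy}|$. Assume:

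- **(R)** $\sum_{x,y}|a_{xy}|\ge\delta\lambda n$.
- **(P)** There is a map $\sigma:V\to V$, at most $\delta^{-1}$-to-one, with $\delta\le a_{x,\sigma x}\le1-\delta$ for all $x$.

If $X^h$ is DC for some $0<|h|\le H$, then
$$\sum_{x,y}a_{xy}^2\ge\varepsilon\lambda n.$$

**Idea of the proof.** When $h\ne0$, third moments determine the probability that three points share a block. This forces a positive fraction of the sites into blocks of size at least of order $\lambda$. There are few such blocks, so changing their color probability costs little entropy. By Talagrand's inequality, the recolored process is then a level set of a shifted Gaussian field. If $\sum a_{xy}^2\ll\lambda n$, the shift essentially lies in a space of very small dimension. As a result, the recolored process obeys the Gaussian relation between one-point and two-point probabilities. But recoloring makes that relation a convex quadratic, which the Gaussian relation never is.

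Approximating a low-complexity perturbation by shifts is in the spirit of Chatterjee–Dembo [CD] and Eldan [E]. Theorem 3 uses the forest formula of [BK, AR] and a classical positivity argument for polymer systems [GK].

## 2. Preliminaries

The space of partitions of a countable set is compact. Hence the DC property is closed under convergence of finite-dimensional laws, and a process is DC if and only if all its finite restrictions are. Both statements remain true with a fixed bound on block sizes.

Let $\varphi,\Phi$ be the standard normal density and distribution function. Fix $H$, let $0<|h|\le H$, and put $Y=X^h$, $p=\Phi(-h)$, $q=\Phi(h)$. The letter $L$ denotes a sufficiently large constant depending only on $H$.

For distinct $x,y,z$ define
$$w(xy)=\frac{\mathbb E(Y_x-p)(Y_y-p)}{pq},\qquad w(xyz)=\frac{\mathbb E(Y_x-p)(Y_y-p)(Y_z-p)}{pq(q-p)}.$$
The denominators are the second and third central moments of a Bernoulli($p$) variable. If $\pi$ represents $Y$, conditioning on $\pi$ gives
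$$\mathbb P(x\sim y)=w(xy),\qquad \mathbb P(x\sim y\sim z)=w(xyz), \tag{2}$$
where $\sim$ means “in the same block”.

### 2.1 Moment estimates

Trees will have at least two vertices, and a forest is a possibly empty family of vertex-disjoint trees. For a tree $\tau$, let $S(\tau)$ be its vertex set, $d_x(\tau)$ its degrees, and $a^\tau=\prod_{xy\in\tau}a_{xy}$.

**Lemma 6.** Suppose $V$ is finite and $\sum_{y\ne x}|a_{xy}|\le1/4$ for all $x$. There are numbers $I_\tau$ such that, for all $T\subseteq V$,
$$\mathbb E\prod_{x\in T}(Y_x-p)=\sum_{F}\prod_{\tau\in F}a^\tau I_\tau, \tag{3}$$
where $F$ ranges over forests with vertex set exactly $T$. With $S=S(\tau)$,
$$|I_\tau|\le L^{|S|}\,|q-p|^{\mathbf 1\{|S|\text{ odd}\}}\prod_{x\in S}\sqrt{d_x(\tau)!}. \tag{4}$$

*Proof.* For $s=(s_{xy})$ with entries in $[0,1]$, let $W^s$ be centered Gaussian with variances $1/2$ and covariances $s_{xy}a_{xy}$. This matrix is positive definite by diagonal dominance. Put $\Psi_h(u)=\Phi(\sqrt2(u-h))$ and
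$$f(s)=\mathbb E\prod_{x\in T}\big(\Psi_h(W^s_x)-p\big).$$
The vector $X$ has the law of $W^{\mathbf 1}+Z/\sqrt2$, with $Z$ independent and i.i.d. standard normal. So the left side of (3) is $f(\mathbf 1)$.

The forest formula ([BK]; [AR, Theorem III.1]) states that for smooth $f$,
$$f(\mathbf 1)=\sum_F\int_{[0,1]^{E(F)}}\Big(\prod_{e\in E(F)}\partial_e\Big)f\,\big(s^F(u)\big)\,du .$$
Here $F$ ranges over forests with vertices in $T$. The entry $s^F_{xy}(u)$ is the minimum of $u$ along the path from $x$ to $y$ in $F$, or $0$ if there is no such path.

By Gaussian integration by parts, $\partial/\partial s_{xy}$ acts inside the expectation as $a_{xy}\partial_x\partial_y$. The expectation factorizes over the trees of $F$, and an uncovered vertex contributes $\mathbb E\Psi_h(W_x)-p=0$. This proves (3), with
$$I_\tau=\int_{[0,1]^{E(\tau)}}\mathbb E\prod_{x\in S}\Psi_h^{(d_x)}\big(W_x^{s^\tau(u)}\big)\,du. \tag{5}$$

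For a standard normal $N$ we have $\Phi^{(k)}(u)=\mathbb E[\mathbf 1\{N+u>0\}\mathrm{He}_k(N)]$, where $\mathrm{He}_k$ is the Hermite polynomial. Thus $|\Psi_h^{(k)}|\le2^{k/2}\sqrt{k!}$. Since $\sum_x d_x=2|S|-2$,
$$|I_\tau|\le2^{|S|}\prod_x\sqrt{d_x!},\qquad |\partial_hI_\tau|\le3|S|\,2^{|S|}\prod_x\sqrt{d_x!}.$$
The identity $\Psi_{-h}(-u)=1-\Psi_h(u)$ gives $I_\tau(-h)=(-1)^{|S|}I_\tau(h)$. So $I_\tau(0)=0$ when $|S|$ is odd. As $|q-p|\ge2\varphi(H)|h|$, (4) follows. ∎

Put $t_{xyz}=a_{xy}a_{xz}+a_{xy}a_{yz}+a_{xz}a_{yz}$.

**Lemma 7.**

(a) $w(xy)$ has the sign of $a_{xy}$. If $a_{xy}\ge0$, then $a_{xy}/L\le w(xy)\le a_{xy}$.

(b) If $a_{xy},a_{xz},a_{yz}\in[0,1/L]$, then $t_{xyz}/L\le w(xyz)\le L\,t_{xyz}$.

*Proof.* (a) The derivative of $\operatorname{Cov}(Y_x,Y_y)$ in $a_{xy}$ is the bivariate density at $(h,h)$. This gives the sign. By Mehler's formula, the covariance equals $\sum_{k\ge1}\beta_ka_{xy}^k$ with $\beta_k\ge0$, $\sum\beta_k=pq$ and $\beta_1=\varphi(h)^2$. This gives the bounds.

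(b) Apply (3) on $\{x,y,z\}$. It gives $w(xyz)=\sum_\tau a^\tau J_\tau$, summed over the three trees, where $J_\tau=I_\tau/(pq(q-p))$. By (5), $I_\tau$ is smooth and odd in $h$. Hence $J_\tau$ extends to a continuous function of $h\in[-H,H]$ and of the three correlations in $[0,1/8]$. When the correlations vanish,
$$J_\tau=\frac{h\varphi(h)^3}{pq(q-p)},$$
which is positive on $[-H,H]$, including in the limit $h\to0$. Uniform continuity finishes the proof. ∎

### 2.2 The Gaussian copula

For standard normals $N_1,N_2$ with correlation $a\in(0,1)$, let
$$C_a(s,t)=\mathbb P\big(N_1\le\Phi^{-1}(s),\ N_2\le\Phi^{-1}(t)\big).$$
This function is continuous on $(0,1)\times[0,1]^2$ and real analytic in $(s,t)\in(0,1)^2$.

**Lemma 8.** The restriction of $C_a$ to a nondegenerate segment in $(0,1)^2$ is never a convex polynomial of degree at most two.

*Proof.* Suppose it is. By analyticity, the same holds on the whole chord of the square that contains the segment.

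First suppose the chord is the diagonal, and put $f(s)=C_a(s,s)$. Considering $N_1+N_2$ gives
$$f(s)\le\Phi\big(\sqrt{2/(1+a)}\;\Phi^{-1}(s)\big)=o(s)\qquad(s\to0).$$
As $f(1)=1$, we get $f(s)=s^2$. This contradicts $f(1/2)>1/4$.

Otherwise the chord has an endpoint $(s_0,t_0)$ with $s_0\ne t_0$. By symmetry assume $s_0<t_0$, so that $s_0=0$ or $t_0=1$. The function
$$g=s-C_a(s,t)=\mathbb P\big(N_1\le\Phi^{-1}(s),\ N_2>\Phi^{-1}(t)\big)$$
is positive and concave on the open chord. If $s_0=0$, then $g/s\to0$ at the endpoint, because $a>0$ and $t_0>0$. If $t_0=1$, then likewise $g/(1-t)\to0$. In either case $g$ is little-$o$ of the distance to the endpoint. That is impossible for a positive concave function. ∎

### 2.3 Three standard inequalities

Below, $|\cdot|$ is the Euclidean norm, $D(\cdot\|\cdot)$ is relative entropy, and $\gamma_n$ is the standard Gaussian measure on $\mathbb R^n$.

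- **Talagrand's inequality** [T]. For any law $\mu$ with $D(\mu\|\gamma_n)<\infty$, there is a coupling of $\xi'\sim\mu$ and $\xi\sim\gamma_n$ with $\mathbb E|\xi'-\xi|^2\le2D(\mu\|\gamma_n)$.
- **Gaussian concentration** [BLM]. Under $\gamma_n$, a $K$-Lipschitz function deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(2K^2)}$.
- **Bounded differences** [BLM]. Suppose a function of independent variables changes by at most $c_i$ when the $i$th variable changes. Then the corresponding probability is at most $2\exp(-2t^2/\sum c_i^2)$.

## 3. Proof of Theorem 5

Suppose the theorem fails for some $H,\delta$. Then there is a sequence of vectors $X$ satisfying (R) and (P), levels $0<|h|\le H$, and random partitions $\pi$ representing $X^h$, such that
$$\eta:=\Big(\frac1{\lambda n}\sum_{x,y}a_{xy}^2\Big)^{1/4}\longrightarrow0 .$$
All limits refer to this sequence. Constants $C$ depend only on $H$ and $\delta$.

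By (2) and Lemma 7(a), the matrix $A=(a_{xy})$ has nonnegative entries. Its operator norm is at most $\lambda$. Put
$$v=n/\lambda .$$
Cauchy–Schwarz and (R) give $\sum a_{xy}^2\ge\delta^2\lambda^2$. Hence $v\ge\delta^2\eta^{-4}\to\infty$.

### Step 1. Many sites lie in large blocks

We claim that for all $x,y,z$, distinct or not,
$$\mathbb P(x\sim y\sim z)\le L\,t_{xyz}.$$
If all three correlations are at most $1/L$, this follows from (2) and Lemma 7(b). Otherwise, say $a_{xy}>1/L$. Then the left side is at most $\mathbb P(x\sim z)\le a_{xz}\le La_{xy}a_{xz}$.

Let $N$ be the size of the block of an independent uniform site. Then
$$\frac{\delta\lambda}{L}\le\mathbb EN\le\lambda,\qquad \mathbb EN^2\le\frac Ln\sum_{x,y,z}t_{xyz}\le3L\lambda^2. \tag{6}$$
Call a block *large* if it has at least $\delta\lambda/(2L)$ elements. There are at most $Cv$ large blocks. By the Paley–Zygmund inequality, the expected fraction of sites in large blocks is at least
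$$\theta:=\delta^2/(12L^3).$$
This is the only step that uses $h\ne0$.

### Step 2. Recoloring is a shift of low complexity

For $r\in[0,1]$, define $Y^r$ by coloring the blocks of $\pi$ independently, with probability $p+rq$ of color $1$ for large blocks and $p$ for the others. We claim there is a deterministic set $\mathcal N\subset\mathbb R^V$ of cardinality $e^{o(v)}$ such that, on an extension of the probability space,
$$Y^r_x=\mathbf 1\{X^r_x+\tilde u^r_x>h\},\qquad X^r\overset d=X,\qquad \frac{|\tilde u^r-u^r|^2}{n}\to0\ \text{ in probability}, \tag{7}$$
for random vectors $\tilde u^r\in\mathbb R^V$ and $u^r\in\mathcal N$. No independence between $X^r$ and $u^r$ is claimed.

Each large block contributes at most $\log(1/\Phi(-H))$ to the relative entropy of the law of $(\pi,Y^r)$ with respect to that of $(\pi,Y^0)$. Forgetting $\pi$ gives
$$D\big(\mathrm{law}(Y^r)\,\|\,\mathrm{law}(X^h)\big)\le Cv.$$
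Let $\ell$ be the density of $\mathrm{law}(Y^r)$ with respect to $\mathrm{law}(X^h)$, and set
$$\mu(d\xi)=\ell\big((A^{1/2}\xi)^h\big)\,\gamma_n(d\xi).$$
Then $D(\mu\|\gamma_n)$ equals the entropy just bounded, and $(A^{1/2}\xi')^h$ has the law of $Y^r$ when $\xi'\sim\mu$. Take Talagrand's coupling $(\xi,\xi')$ and glue it to $(\pi,Y^r)$ so that $(A^{1/2}\xi')^h=Y^r$. Put
$$X^r=A^{1/2}\xi,\qquad \zeta=\xi'-\xi,\qquad \tilde u^r=A^{1/2}\zeta .$$
We have $\mathbb E|\zeta|^2\le Cv$, so $|\zeta|\le\eta^{-1/4}\sqrt v$ with probability tending to one.

Let $E$ be the span of the eigenvectors of $A$ with eigenvalue greater than $\eta\lambda$. Then
$$\dim E\le\frac{\operatorname{tr}A^2}{(\eta\lambda)^2}=\eta^2v.$$
Choose an $\eta\sqrt v$-net, containing $0$, of the ball of radius $\eta^{-1/4}\sqrt v$ in $E$. By the usual volume bound it can be taken of size at most $(1+2\eta^{-5/4})^{\eta^2v}=e^{o(v)}$. Let $\mathcal N$ be its image under $A^{1/2}$.

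If $|\zeta|\le\eta^{-1/4}\sqrt v$, decompose $\zeta$ along $E$ and $E^\perp$. The point $u^r$ of $\mathcal N$ nearest to $\tilde u^r$ then satisfies
$$|\tilde u^r-u^r|\le\sqrt\lambda\,\eta\sqrt v+\sqrt{\eta\lambda}\;\eta^{-1/4}\sqrt v=(\eta+\eta^{1/4})\sqrt n .$$
This proves (7). For $r=0$ we take $\zeta=0$, so $u^0=0$. We will use finitely many values of $r$ at a time, all with the same $\pi$.

### Step 3. A uniform law of large numbers

For $\rho\in\{\mathrm{id},\sigma\}$ and deterministic $u\in\mathbb R^V$, put
$$M^\rho_x(r)=\mathbb E[Y^r_xY^r_{\rho x}\mid\pi],\qquad G^\rho_x(u)=\mathbb P(X_x+u_x>h,\ X_{\rho x}+u_{\rho x}>h).$$
We claim that for every fixed $r$ and every deterministic family $\mathcal G\subset[-1,1]^V$ of cardinality $e^{o(v)}$,
$$\max_{g\in\mathcal G}\Big|\frac1n\sum_xg_x\big(M^\rho_x(r)-G^\rho_x(u^r)\big)\Big|\longrightarrow0\quad\text{in probability}. \tag{8}$$
We compare both averages with $T_g=n^{-1}\sum_xg_xY^r_xY^r_{\rho x}$.

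*The partition side.* Changing the color of a block $B$ changes $T_g$ by at most $C|B|/n$. By (6), $\mathbb E\sum_B|B|^2\le n\lambda$. So for any fixed $K$, the event $\sum_B|B|^2\le Kn\lambda$ has probability at least $1-1/K$. On this event, bounded differences gives
$$\mathbb P\Big(\max_{g\in\mathcal G}\big|T_g-\mathbb E[T_g\mid\pi]\big|>t\ \Big|\ \pi\Big)\le2|\mathcal G|\,e^{-t^2v/(CK)}\to0 .$$
Since $K$ is arbitrary, $T_g-n^{-1}\sum_xg_xM_x^\rho(r)\to0$ in probability, uniformly in $g$.

*The Gaussian side.* Fix $\kappa>0$. Choose $\kappa^{-1}$-Lipschitz functions $\psi,\chi$ with
$$\mathbf 1_{(h+\kappa,\infty)}\le\psi\le\mathbf 1_{(h,\infty)},\qquad \mathbf 1_{[h-\kappa,h+\kappa]}\le\chi\le\mathbf 1_{[h-2\kappa,h+2\kappa]}.$$
For fixed $(g,u)\in\mathcal G\times\mathcal N$, consider
$$\frac1n\sum_xg_x\,\psi(X^r_x+u_x)\,\psi(X^r_{\rho x}+u_{\rho x})\qquad\text{and}\qquad\frac1n\sum_x\chi(X^r_x+u_x). \tag{9}$$
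As functions of $X^r$, these are $C/(\kappa\sqrt n)$-Lipschitz. As functions of $\xi$, they are therefore $C/(\kappa\sqrt v)$-Lipschitz. Gaussian concentration and a union bound show that their deviations from their means tend to zero in probability, uniformly over $\mathcal G\times\mathcal N$. In particular, we may substitute the random point $u=u^r$.

The normal density is bounded. So the first mean in (9) is within $C\kappa$ of $n^{-1}\sum_xg_xG^\rho_x(u)$, and the second is at most $C\kappa$. Also,
$$|Y^r_x-\psi(X^r_x+u^r_x)|\le\chi(X^r_x+u^r_x)+\mathbf 1\{|\tilde u^r_x-u^r_x|>\kappa\}.$$
The average over $x$ of the last indicator tends to zero in probability, by (7). Since $\rho$ has bounded multiplicity, with probability tending to one we have
$$\max_{g\in\mathcal G}\Big|T_g-\frac1n\sum_xg_xG^\rho_x(u^r)\Big|\le C\kappa .$$
As $\kappa$ is arbitrary, (8) follows.

### Step 4. The contradiction

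Fix $k=2^m\ge4$. For $0\le j\le k$, put
$$s_x(j)=G^{\mathrm{id}}_x(u^{j/k})=\Phi(u^{j/k}_x-h),\qquad f_x(j)=G^\sigma_x(u^{j/k})=C_{a_{x,\sigma x}}\big(s_x(j),s_{\sigma x}(j)\big).$$
Note that $s_x(0)=p$. On the partition side,
$$M_x^{\mathrm{id}}(r)=p+rq\,\mathbf 1\{x\text{ lies in a large block}\}.$$
Further, $M^\sigma_x=M^{\mathrm{id}}_x$ if $x\sim\sigma x$, and $M^\sigma_x=M^{\mathrm{id}}_xM^{\mathrm{id}}_{\sigma x}$ otherwise. Writing $\Delta$ for the forward difference in $j$, we get
$$\Delta^2M_x^{\mathrm{id}}=0,\qquad\Delta^3M_x^\sigma=0,\qquad\Delta^2M^\sigma_x\ge0. \tag{10}$$

Consider the test vectors whose $x$-coordinates are
$$1,\qquad\operatorname{sgn}\Delta^2s_x(j),\qquad\operatorname{sgn}\Delta^3f_x(j),\qquad\mathbf 1\{\Delta^2f_x(j)<0\}.$$
Each is a deterministic function of $(u^0,u^{1/k},\dots,u^1)\in\mathcal N^{k+1}$. Their possible values therefore form a deterministic family of size $e^{o(v)}$, and (8) applies to them. Define
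$$\mathcal D_x=\sum_j\Big(|\Delta^2s_x(j)|+|\Delta^2s_{\sigma x}(j)|+|\Delta^3f_x(j)|+\big(\Delta^2f_x(j)\big)_-\Big),$$
where each term is summed over the indices for which it is defined. By (8), (10) and the bounded multiplicity of $\sigma$, we have $n^{-1}\sum_x\mathcal D_x\to0$ in probability. By boundedness, this also holds in expectation. The test vector $1$ and Step 1 give
$$\mathbb E\,\frac1n\sum_x\big(s_x(k)-p\big)\ge q\theta-o(1).$$

Let $U$ be an independent uniform site. Then $\mathcal D_U\to0$ in probability, while $s_U(k)-p\ge q\theta/2$ with probability at least $\theta/2-o(1)$. So along the sequence we can choose outcomes and sites $x$ with $\mathcal D_x\to0$ and $s_x(k)-p\ge q\theta/2$.

Pass to a subsequence on which $a_{x,\sigma x}$, $s_x(\cdot)$ and $s_{\sigma x}(\cdot)$ converge. We obtain $a\in[\delta,1-\delta]$ and affine maps $s,t:[0,1]\to[0,1]$ such that:

- $s(0)=t(0)\in[\Phi(-H),\Phi(H)]$;
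- $s(1)-s(0)\ge\theta\,\Phi(-H)/2$;
- on the grid $2^{-m}\mathbb Z\cap[0,1]$, the function $r\mapsto C_a(s(r),t(r))$ agrees with a convex polynomial of degree at most two.

The triples $(a,s,t)$ with these properties form a nonempty compact set, and these sets decrease with $m$. Take a triple in their intersection. The polynomial is determined by its values at $0,\frac12,1$, so it does not depend on $m$. By continuity it equals $C_a(s(r),t(r))$ on all of $[0,1]$. This contradicts Lemma 8. ∎

## 4. Applications of the obstruction

### 4.1 Stationary fields

**Proposition 9.** Let $X$ be a stationary standard Gaussian field on $\mathbb Z^d$, with $\delta\le c(e)\le1-\delta$ for some $e$. Suppose $X^h$ is DC for some $0<|h|\le H$. Then $c\ge0$, and for all integers $R\ge|e|_\infty$,
$$\sum_{|z|_\infty<2R}c(z)\le K\sum_{|z|_\infty<2R}c(z)^2,\qquad K=K(d,H,\delta). \tag{11}$$

*Proof.* Nonnegativity follows from (2) and Lemma 7(a). Let $\Lambda_R=\{1,\dots,R\}^d$ and $V=\Lambda_R\cup(\Lambda_R+e)$. Set $\sigma x=x+e$ on $\Lambda_R$ and $\sigma x=x-e$ on the rest of $V$. This map is at most two-to-one, so (P) holds.

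Let $\chi$ be the left side of (11). Differences of points of $V$ have sup norm less than $2R$, so $\lambda\le\chi$. Put $S_R=\operatorname{Var}\sum_{x\in\Lambda_R}X_x$. Counting pairs gives $S_{4R}\ge(2R)^d\chi$. The triangle inequality in $L^2$ gives $S_{4R}\le16^dS_R$. Therefore
$$\lambda n\ge\sum_{x,y\in V}a_{xy}\ge S_R\ge\tfrac12\,8^{-d}\,n\chi .$$
Thus (R) holds with a constant depending only on $d$, and $\lambda\ge8^{-d}\chi/2$. Finally, $\sum_{x,y\in V}a_{xy}^2\le n\sum_{|z|_\infty<2R}c(z)^2$. Theorem 5 now gives (11). ∎

**Proof of Theorem 2.** As before, $c\ge0$. Suppose $\sum c=\infty$. Since $c\to0$, some $e$ has $0<c(e)<1$, so (11) holds. Outside a finite set we have $c\le1/(2K)$. Hence the right side of (11) is at most a constant plus half the left side. The left side is then bounded in $R$, a contradiction. ∎

### 4.2 Proof of Theorem 1(a)

The case $h=0$ is Lupu's theorem [L]. It remains to find, for each $H$, a finite set that violates the conclusion of Theorem 5. Følner sets need not obviously satisfy (R), so we extract a suitable subset.

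Let $D$ be the degree and $G$ the Green function. Then $a_{xy}=G(x,y)/G(y,y)$ is the probability that simple random walk from $x$ hits $y$. We use three standard facts.

- The strong Markov property gives $a_{xz}\ge a_{xy}a_{yz}$.
- On edges, $a_{xy}$ takes finitely many values, all in $[1/D,1)$. This follows from transitivity and transience.
- $a_{xy}\to0$ uniformly as $\operatorname{dist}(x,y)\to\infty$. Indeed, the transition probabilities satisfy $P^k(x,y)\le P^{2\lfloor k/2\rfloor}(x,x)$. These bounds are summable, and $P^k(x,y)=0$ for $k<\operatorname{dist}(x,y)$.

For a finite nonempty set $F$, define
$$\operatorname{cap}(F)=\sup\Big\{\frac{(\sum_xf_x)^2}{\langle f,Af\rangle}:\ f\ge0,\ f\ne0,\ \operatorname{supp}f\subseteq F\Big\},$$
and put $\operatorname{cap}(\emptyset)=0$. Cauchy–Schwarz for the Dirichlet form, applied to $Gf$ and $\mathbf 1_F$, bounds $\operatorname{cap}(F)$ by a constant times the edge boundary of $F$. By amenability, $|F|/\operatorname{cap}(F)$ is unbounded. Passing to a subset that maximizes this ratio, we find sets $F$ with $R:=|F|/\operatorname{cap}(F)\ge1$ arbitrarily large and
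$$\operatorname{cap}(U)\ge|U|/R\qquad\text{for all }U\subseteq F. \tag{12}$$

Choose $\Lambda\subseteq F$ to maximize $R|\Lambda|-\sum_{\{x,y\}\subseteq\Lambda}a_{xy}$, where the sum is over unordered pairs of distinct points. Removing or adding one point shows that
$$A\mathbf 1_\Lambda\le2R\ \text{ on }\Lambda,\qquad A\mathbf 1_\Lambda\ge R\ \text{ on }F\setminus\Lambda.$$
For $f\ge0$ supported on $F\setminus\Lambda$, it follows that
$$R\sum_xf_x\le\langle f,A\mathbf 1_\Lambda\rangle\le\sqrt{\langle f,Af\rangle\cdot2R|\Lambda|}.$$
So $\operatorname{cap}(F\setminus\Lambda)\le2|\Lambda|/R$, and (12) gives $|\Lambda|\ge|F|/3$. Consequently,
$$\sum_{x,y\in\Lambda}a_{xy}\ge\frac{|\Lambda|^2}{\operatorname{cap}(F)}\ge\frac{R|\Lambda|}3. \tag{13}$$

Let $V$ consist of $\Lambda$ and all its neighbors, so $n\le(D+1)|\Lambda|$. Mapping each point to a neighbor in $V$ verifies (P). For $x\in V$, choose $\bar x\in\Lambda$ at distance at most one from $x$. Then $a_{xy}\le D^2a_{\bar x\bar y}$, so $\lambda\le2D^2(D+1)R$. Together with (13), this verifies (R) and gives $\lambda\ge R/(3(D+1))$. The constant $\delta$ depends only on the graph.

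For any $\beta>0$, the number $K_\beta$ of vertices $y$ with $a_{xy}>\beta$ is finite and independent of $x$. Hence
$$\frac1{\lambda n}\sum_{x,y\in V}a_{xy}^2\le\beta+\frac{K_\beta}\lambda .$$
Take $\beta$ small and then $R$ large. The right side becomes smaller than the constant $\varepsilon$ of Theorem 5, as required. ∎

### 4.3 Proof of Theorem 1(b)

Let $G_m=(m^2-\Delta)^{-1}$, where $\Delta$ is the lattice Laplacian, and let $c=G_m(0,\cdot)/G_m(0,0)$. Put $\omega(k)=2\sum_i(1-\cos k_i)$. By Parseval's identity, with integrals over $[-\pi,\pi]^d$,
$$\frac{\sum_zc(z)^2}{\sum_zc(z)}=\frac{\int m^2(m^2+\omega)^{-2}\,dk}{\int(m^2+\omega)^{-1}\,dk}\longrightarrow0\qquad(m\to0).$$
For $d\ge3$ this is dominated convergence. For $d=2$ the numerator is bounded and the denominator diverges. By (11) with $R\to\infty$, it suffices to find $e=e(m)$ with $c(e)$ bounded away from $0$ and $1$.

For $d\ge3$, take the unit vector $e_1$. For $d=2$, the identity $(m^2+4)G_m(0,0)-4G_m(0,e_1)=1$ gives $c(e_1)\to1$. Also, $c((j+1)e_1)\ge c(je_1)c(e_1)$, and $c(je_1)\to0$ as $j\to\infty$. So for small $m$, the first $j$ with $c(je_1)\le3/4$ has $c(je_1)\ge1/4$. ∎

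### 4.4 An explicit finite counterexample

Take $k\geq4$ disjoint pairs of sites, with correlation $1/2$ within a pair and $t=k^{-1/2}$ between different pairs. Let $\Pi_1$ average over each pair and let $\Pi_0$ average over all sites. Then
$$A=\tfrac12I+(1-2t)\Pi_1+2kt\,\Pi_0.$$
Its inverse has the form $2I-\alpha\Pi_1-\beta\Pi_0$ with $\alpha,\beta\ge0$, and has positive row sums. So this is a constant-variance free field.

Every row of $A$ has sum $\lambda\sim2\sqrt k$ and sum of squares less than $4$. Conditions (R) and (P) hold with $\delta=1/2$. By Theorem 5, if $k\ge k_0(H)$, then $X^h$ is not DC for any $0<|h|\le H$.

## 5. Construction of representations

### 5.1 Proof of Theorem 3

By compactness we may assume that $V$ is finite and $h\ne0$. Take $\varepsilon_0\le\min(1/4,1/L)$, so that Lemmas 6 and 7 apply. Constants $C$ now depend only on $H$. We define a signed representation and then prove that it is nonnegative.

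**Step 1. Pairing the vertices of a tree.** Root each tree $\tau$, and process its vertices with children before parents. At a vertex $y$, split its still unpaired children into pairs. If one child is left over, pair it with $y$.

At the end, only the root can be unpaired, and this happens exactly when $|S(\tau)|$ is odd. In that case add the root to a pair containing one of its children. Fixing all choices gives a partition $\gamma(\tau)$ of $S(\tau)$ into pairs and at most one triple.

Each part of $\gamma(\tau)$ lies on a path of $\tau$ with at most two edges. These paths are edge-disjoint, because each uses only edges from members of its own part to their parents.

**Step 2. A signed representation.** Define signed measures on the partitions of a pair and of a triple by
$$\mu_{\{x,y\}}=\frac{\delta_{xy}-\delta_{x|y}}{pq},\qquad \mu_{\{x,y,z\}}=\frac{\delta_{xyz}-\delta_{xy|z}-\delta_{xz|y}-\delta_{yz|x}+2\delta_{x|y|z}}{pq(q-p)}.$$
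Let $m_\pi(T)$ be the expectation of $\prod_{x\in T}(Y_x-p)$ when the fixed partition $\pi$ is colored with parameter $p$. Direct inspection gives
$$\sum_\pi\mu_B(\pi)\,m_\pi(T)=\mathbf 1\{T=B\}\qquad(T\subseteq B).$$
Put $\mu_\tau=\bigotimes_{B\in\gamma(\tau)}\mu_B$ and
$$Q=\sum_F\ \bigotimes_{\tau\in F}a^\tau I_\tau\,\mu_\tau .$$
Here $F$ ranges over all forests with vertices in $V$, and vertices not covered by $F$ are made singletons.

The term indexed by $F$ contributes to $\sum_\pi Q(\pi)m_\pi(T)$ only when the vertex set of $F$ is $T$. So by (3),
$$\sum_\pi Q(\pi)\,m_\pi(T)=\mathbb E\prod_{x\in T}(X^h_x-p)\qquad(T\subseteq V).$$
These products span all functions on $\{0,1\}^V$. Thus $Q$ has total mass one and is a signed representation of $X^h$. It is supported on partitions with blocks of size at most three. It remains to show that $Q(\pi)\geq0$ for each such $\pi$.

**Step 3. Polymer form.** Fix such a partition $\pi$. Put $w(B)=1$ for singletons. For pairs and triples, $w(B)$ was defined in Section 2 and is positive by Lemma 7. For a set $\mathcal S$ of at least two blocks of $\pi$, with union $S$, put
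$$z(\mathcal S)=\frac{\sum_{\tau:\,S(\tau)=S}a^\tau I_\tau\,\mu_\tau(\pi|_S)}{\prod_{B\in\mathcal S}w(B)}.$$
A forest contributes to $Q(\pi)$ only if each of its trees spans a union of blocks and all uncovered vertices are singleton blocks. By (3), the trees spanning a single block $B$ contribute $w(B)$ in total. Therefore
$$Q(\pi)=\Xi(\pi)\prod_{B\in\pi}w(B),\qquad \Xi(\mathcal U):=\sum_{\{\mathcal S_1,\dots,\mathcal S_l\}}\prod_iz(\mathcal S_i). \tag{14}$$
The last sum is over families of disjoint subsets of $\mathcal U\subseteq\pi$, each of size at least two. The empty family contributes $1$.

**Step 4. Bounding the weights.** For distinct blocks put $\beta_{BB'}=\sum_{x\in B,\,y\in B'}b_{xy}$, so that $\sum_{B'}\beta_{BB'}\le3\varepsilon_0$. We claim that if $|\mathcal S|=k$, then
$$|z(\mathcal S)|\le C^k\sum_{\mathcal T}\ \prod_{BB'\in\mathcal T}\beta_{BB'}\prod_{B\in\mathcal S}\big(d_B(\mathcal T)-1\big)!, \tag{15}$$
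where $\mathcal T$ ranges over trees with vertex set $\mathcal S$.

Consider $\tau$ with $\mu_\tau(\pi|_S)\ne0$. Then $\pi|_S$ refines $\gamma(\tau)$, and each part of $\gamma(\tau)$ contains at most one nonsingleton block. By Step 1, each block of $\mathcal S$ is either connected in $\tau$, or is a pair $\{x,x'\}$ joined by a path $x,y,x'$. These two-edge paths are edge-disjoint.

For each such path, add the edge $xx'$. Of the edges $xy$ and $x'y$, keep one with the larger $b$-weight and delete the other. The result is a spanning tree $\tau'$ of $S$ in which every block is connected. Contracting the blocks of $\tau'$ gives a tree $\mathcal T$ on $\mathcal S$. We need four estimates.

1. By (1) and $a\le b$, the product $a^\tau$ is at most the product over the edges of $\tau'$ of the weights $a$ inside blocks and $b$ between blocks. The lower bounds in Lemma 7 then give
$$a^\tau\le L^k\prod_{B\in\mathcal S}w(B)\prod_{BB'\in\mathcal T}\beta_{BB'}.$$

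2. The measure $\mu_\tau$ has a factor $(q-p)^{-1}$ only when $|S|$ is odd, and then exactly one. Since $|S|\le3k$, (4) gives
$$|I_\tau\,\mu_\tau(\pi|_S)|\le C^k\prod_{x\in S}\sqrt{d_x(\tau)!}.$$

3. Each edge of $\mathcal T$ accounts for at most two edges of $\tau$ between blocks, and a block contains at most two edges of $\tau$. So $\sum_{x\in B}d_x(\tau)\le2d_B+4$, where $d_B=d_B(\mathcal T)\ge1$. Hence
$$\prod_{x\in B}\sqrt{d_x(\tau)!}\le\sqrt{(2d_B+4)!}\le2^{d_B+2}(d_B+2)!\le C^{d_B}(d_B-1)!.$$
Also $\sum_Bd_B=2k-2$.

4. Given $\mathcal T$, every edge of $\tau$ lies inside a block or joins two blocks adjacent in $\mathcal T$. There are at most $12k$ such pairs of vertices. So at most $2^{12k}$ trees $\tau$ give the same $\mathcal T$.

Together these prove (15).

Now fix a block $B_0$, and root each $\mathcal T$ containing $B_0$ at $B_0$. The factor $\prod_B(d_B-1)!$ is at most the number of ways to order the children of every vertex. There are at most $4^k$ rooted plane trees with $k$ vertices. For each of them, summing $\prod\beta_{BB'}$ over the labels of the nonroot vertices gives at most $(3\varepsilon_0)^{k-1}$. Hence, for $\varepsilon_0$ small enough in terms of $H$,
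$$\sum_{\mathcal S\ni B_0}2^{|\mathcal S|}|z(\mathcal S)|\le\sum_{k\ge2}(8C)^k(3\varepsilon_0)^{k-1}\le1. \tag{16}$$

**Step 5. Positivity.** We show by induction on $|\mathcal U|$ that
$$\Xi(\mathcal U)\ge\tfrac12\,\Xi(\mathcal U\setminus\{B\})>0\qquad(B\in\mathcal U),$$
starting from $\Xi(\emptyset)=1$. We have
$$\Xi(\mathcal U)=\Xi(\mathcal U\setminus\{B\})+\sum_{B\in\mathcal S\subseteq\mathcal U}z(\mathcal S)\,\Xi(\mathcal U\setminus\mathcal S).$$
By the induction hypothesis, $0<\Xi(\mathcal U\setminus\mathcal S)\le2^{|\mathcal S|-1}\Xi(\mathcal U\setminus\{B\})$. By (16), the sum therefore has absolute value at most $\frac12\Xi(\mathcal U\setminus\{B\})$. This completes the induction, and (14) gives $Q(\pi)>0$. ∎

### 5.2 Proof of Corollary 4

Clearly 2 implies 3, and 3 implies 1 by Theorem 2.

Assume 1. Since $\max(|x-y|,|y-z|)\ge|x-z|/2$, the assumptions on $g$ give $K\ge1$ such that
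$$\min\big(c(x-y),c(y-z)\big)\le K\,c(x-z).$$
The off-diagonal correlations are $a_{xy}=t\,c(x-y)$. For small $t$, condition (1) holds with $b=Ka$, and Theorem 3 gives 2. ∎

### 5.3 Long-range free fields

Both behaviors occur within one family of free fields. Let $J$ be a symmetric probability distribution on $\mathbb Z^d$ with $J(x)\asymp(1+|x|)^{-d-s}$, $s>0$, whose random walk is transient. The associated free field of mass $m\geq0$ has covariance proportional to
$$\sum_{k\ge0}t^kJ^{*k},\qquad t=(1+m^2)^{-1}.$$

For $m=0$, the covariance tends to zero and is not summable. By Theorem 2, no nonzero level set is DC.

On the other hand, $J*J\le KJ$ for some $K$. So $c(x)\asymp tJ(x)$ for $x\ne0$, uniformly in small $t$. As in Section 5.2, for each $H$ all levels $|h|\le H$ are DC once $m$ is large enough.

Two natural cases are not decided here: the nearest-neighbor free field on $\mathbb Z^d$ with large mass, whose exponential decay falls outside (1), and the massless free field on nonamenable graphs.
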